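\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\MS}{\mathcal{M}_h(v)}
\newcommand{\ML}{\mathcal{M}^{\mathcal{L}}_h(v)}
\newcommand{\RH}{\mathbf{R}\mathcal{H}om_\pi}
\newcommand{\Rpi}{\mathbf{R}\pi_*}
\newcommand{\ext}{\mathcal{E}xt}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Snb}{S^{[\boldsymbol{n}]}_{\boldsymbol{\beta}}}
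\newcommand{\Stwo}{S^{[n_1,n_2]}_{\beta}}
\newcommand{\SxS}{S^{[n_1]}\times S^{[n_2]}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\ob}{\mathrm{ob}}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}

\title[Localized DT invariants: a short proof]{A short proof of the formula for the localized Donaldson-Thomas invariants of surfaces}
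\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL$ be a line bundle on a projective surface $S$ with $H^1(\cO_S)=0$ and $H^0(\cL\otimes\omega_S^{-1})\neq0$. Gholampour, Sheshmani and Yau identified two kinds of fixed components in the reduced Donaldson-Thomas theory of $\cL$, together with their virtual classes. For $p_g(S)>0$ they deduced a formula for the rank 2 invariants in terms of Seiberg-Witten invariants and Hilbert schemes. We give a short proof of these theorems that takes place entirely on $S$. It includes the two deep inputs of the original argument, namely Mochizuki's formula and the passage from nested Hilbert schemes to products of Hilbert schemes. It uses no chamber-by-chamber wall-crossing, degeneration, degeneracy loci or shifted symplectic geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
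In \cite{GSY17b}, Gholampour, Sheshmani and Yau count stable 2-dimensional sheaves on the total space of a line bundle $\cL$ over a surface $S$ by localizing to the fixed locus of the fiberwise $\C^*$-action. Their main theorem evaluates these counts in rank 2. A proof has to do three things:
\begin{enumerate}[1.]
\item construct the reduced obstruction theory and find its fixed and moving parts;
\item move integrals over nested Hilbert schemes to products of Hilbert schemes of points;
\item do the same for integrals over the moduli space of stable rank 2 sheaves on $S$.
\end{enumerate}

For 1, the original proof compares obstruction classes on the threefold with those on $S$, and then analyzes a filtration of the universal sheaf. We regard a Higgs field as a point in the total space of a perfect complex over the derived stack of sheaves with fixed determinant. The resulting theory is already reduced, and its fixed and moving parts are read off from one identity in K-theory. Reduction by the derived determinant comes from \cite{STV15}, and the derived point of view for $\cL=\omega_S$ is indicated in \cite{TT17}. As in \cite{GSY17b,GT17,GT19}, virtual classes are compared through K-theory, by Siebert's formula.

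For 2, the original proof relies on the toric localization and degeneration arguments of \cite{GSY17a}, which treat nested Hilbert schemes of points. Gholampour and Thomas \cite{GT17,GT19} proved a general formula by modifying an Ext complex on an affine bundle and comparing virtual resolutions of degeneracy loci. Dominguez and Gholampour \cite{DG26} reproved it using blow ups. We keep the affine bundle of Gholampour and Thomas. On it we write down a vector bundle with a section whose zero scheme is the nested Hilbert scheme, so that the formula becomes the usual one for an Euler class (Proposition \ref{bundle}). For $n_1=0$ this is the section used in \cite{KT14}.

For 3, the original proof quotes Mochizuki's monograph \cite{M09}. Kool, Manschot and Thomas \cite{KMT26} recently gave a much simpler proof of his formula, and theirs is the work closest to our Section \ref{sec:moch}. They localize once, on a space of sheaves $E$ with fixed determinant, a section, and a map $E\to\omega_S$. That space is constructed by geometric invariant theory, and it carries a $(-2)$-shifted symplectic structure and an Oh-Thomas virtual cycle. We also localize once, but only on the branch where the map to $\omega_S$ is zero. Under the hypotheses of the theorem this branch has an ordinary perfect obstruction theory. We prove that it is proper by elementary modifications in the manner of Langton \cite{L75}, which here terminate because each one lowers a nonnegative integer (Proposition \ref{proper}). The stability condition is due to Okonek and Teleman \cite{OT96} (see also \cite{OST99}), and the tangent complex and fixed loci of the branch appear in \cite[Sections 4 and 5]{KMT26}.

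The statements below are thus known, and what we offer is the shorter route to them. The machinery of \cite{GT19,KMT26} yields further results, for instance when $H^1(\cO_S)\ne0$, which we do not claim.

\subsection{Main results}
Let $S$ be a nonsingular connected complex projective surface with $H^1(\cO_S)=0$, and let $h$ be an ample class. We view $\Pic(S)$ inside $H^2(S,\mathbb Z)$ and write $L_\beta$ for the line bundle of class $\beta$. Let $q:\cL\to S$ be a line bundle with $H^0(\cL\otimes\omega_S^{-1})\ne0$. Put $\kappa:=h^2(\cL)$, which is $1$ if $\cL\cong\omega_S$ and $0$ otherwise. Fix a Chern character $v=(r,\gamma,m)$ with $r\geq 1$ and $\gamma\in\Pic(S)$,\footnote{If only the rational class of $\gamma$ is prescribed, take the disjoint union over its finitely many lifts to $\Pic(S)$ and add the formulas.} such that
\begin{equation}\label{nowall}
r\,(\eta\cdot h)\neq k\,(\gamma\cdot h)\qquad\text{for all }\eta\in\Pic(S),\quad 0<k<r .
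\end{equation}
This follows from the assumption $\gcd(r,\gamma\cdot h)=1$ of \cite{GSY17b}.

Let $\MS$ be the projective moduli scheme of slope stable sheaves on $S$ of class $v$, and let $[\MS]^{\vir}_0$ be the class of its trace free obstruction theory. Let $\ML$ be the quasi-projective moduli scheme of compactly supported stable sheaves $\cE$ on $\cL$ with $q_*\cE$ of class $v$. It has a $\C^*$-equivariant reduced obstruction theory (Proposition \ref{reduced}). On the fixed locus, which is projective, the virtual tangent bundle splits into a fixed part $T^{\fix}$ and a moving part $N^{\vir}$. The invariants of \cite{GSY17b} are
$$
\DT^{\cL}_h(v;\alpha)=\int_{[\ML^{\C^*}]^{\vir}_{\red}}\frac{\alpha}{e(N^{\vir})},\qquad
\DT^{\cL}_h(v)=\int_{[\ML^{\C^*}]^{\vir}_{\red}}c(T^{\fix}),
$$
where $\alpha$ is a localized equivariant cohomology class. The second is the virtual Euler characteristic $\chi^{\vir}$ of the fixed locus.

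The nested Hilbert scheme $\Snb$ parameterizes finite subschemes $Z_1,\dots,Z_r\subset S$ of lengths $n_i$, with ideals $I_i$, and effective divisors $C_1,\dots,C_{r-1}$ of classes $\beta_i$, such that $I_i(-C_i)\subset I_{i+1}$. The class $[\Snb]^{\vir}$ is defined in \cite{GSY17a} by a perfect obstruction theory whose virtual tangent bundle has K-theory class
\begin{equation}\label{Tnested}
\sum_{i=1}^{r-1}\RH\big(I_i,I_{i+1}(C_i)\big)-\sum_{i=1}^r\RH(I_i,I_i)+\chi(\cO_S).
\end{equation}
This definition is all that we take from \cite{GSY17a}. In Section \ref{sec:fixed} we single out open and closed parts of the fixed locus, called components of types I and II. The next three theorems are proved there.

\begin{theorem}\label{thm1}
The type I component is isomorphic to $\MS$, and the reduced virtual class restricts on it to $[\MS]^{\vir}_0$.
\end{theorem}

\begin{theorem}\label{thm2}
Each type II component is isomorphic to a nested Hilbert scheme $\Snb$, and the reduced virtual class restricts on it to $[\Snb]^{\vir}$.
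\end{theorem}

We write $\sum_{\rm II}$ for a sum over the type II components, which are indexed in Definition \ref{compatible}.

\begin{theorem}\label{thm3}
If $r=2$, then
\begin{align*}
\DT^{\cL}_h(v;\alpha)&=\int_{[\MS]^{\vir}_0}\frac{\alpha}{e(N^{\vir})}+\sum_{\rm II}\int_{[\Stwo]^{\vir}}\frac{\alpha}{e(N^{\vir})},\\
\DT^{\cL}_h(v)&=\chi^{\vir}(\MS)+\sum_{\rm II}\chi^{\vir}(\Stwo).
\end{align*}
\end{theorem}

For a class $\cP$ on $\SxS\times|\beta|$, put $\sN_S(n_1,n_2,\beta;\cP):=\int_{[\Stwo]^{\vir}}\cP$. The main theorem involves the Seiberg-Witten invariants $\SW$ of \eqref{SW}, Mochizuki's integrals $\sA$ over products of Hilbert schemes \eqref{A}, and the universal integrands $\sP_i$ and $\cP_i$ of \eqref{PI} and \eqref{PII}.

\begin{theorem}\label{thm4}
Let $r=2$, $p_g(S)>0$, $\gamma\cdot h>2K_S\cdot h$ and $\chi(v):=\int_S v\cdot\mathrm{td}_S\ge1$. Write $\DT_1=\DT^{\cL}_h(v;1)$ and $\DT_2=\DT^{\cL}_h(v)$. Then for $i=1,2$,
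\begin{equation}\label{main}
\DT_i=-\sum_{\substack{\gamma_1+\gamma_2=\gamma\\ \gamma_1\cdot h<\gamma_2\cdot h}}\SW(\gamma_1)\,2^{2-\chi(v)}\,\sA(\gamma_1,\gamma_2,v;\sP_i)+\sum_{\rm II}\sN_S(n_1,n_2,\beta;\cP_i),
\end{equation}
and
\begin{equation}\label{product}
\sN_S(n_1,n_2,\beta;\cP_i)=\SW(\beta)\int_{\SxS\times\{\mathrm{pt}\}}c_{n_1+n_2}\big(-\RH(I_1,I_2\otimes L_\beta)\big)\,\cP_i .
\end{equation}
Hence both invariants are sums of integrals over products of Hilbert schemes of points.

Suppose further that $\cL=\omega_S$. If $S$ is a K3 surface, the second sum in \eqref{main} is empty. If $S$ is a very general complete intersection of type $(5)$, $(3,3)$, $(4,2)$, $(3,2,2)$ or $(2,2,2,2)$, all its terms have $\beta=0$ and $\SW(\beta)=1$.
\end{theorem}

In \cite{GSY17b} the reduction to products is obtained for $\cL=\omega_S$ on these six kinds of surfaces. In general, \eqref{product} is due to \cite{GT19}.

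\begin{conv}
Every projection $S\times B\to B$ is called $\pi$, and $\RH=\Rpi\mathbf R\mathcal Hom$. The subscript $0$ on a Hom or Ext means the trace free part. Pullbacks are suppressed, and a universal object has the same name as its fibers. In K-theory an integer stands for a trivial class of that rank. The weight one character of $\C^*$ is $\bt$, and $\bs=c_1(\bt)$. Thus $e(A\,\bt^a)=\sum_jc_j(A)(a\bs)^{\rk A-j}$ for $a\neq0$. Slopes with respect to $h$ are denoted by $\mu$.
\end{conv}

\section{The reduced theory of a local surface}\label{sec:reduced}
Besides standard sheaf theory and intersection theory \cite{HL10,F98}, we use three general facts.

\smallskip\noindent\textbf{(D) Derived moduli} \cite{TV07}, \cite[Sections 1 and 3]{STV15}.
Coherent sheaves on $S$ form a derived stack with tangent complex $\RH(E,E)[1]$. The determinant maps it to the derived Picard stack, and the derivative of this map is the trace. A derived Deligne-Mumford stack which is quasi-smooth, meaning that its tangent complex has amplitude $[0,1]$, induces a perfect obstruction theory on its classical truncation with that virtual tangent bundle.

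\smallskip\noindent\textbf{(L) Virtual localization} \cite{GP99}, in the generality of \cite{AKLPR}.
Let $\C^*$ act on a quasi-smooth Deligne-Mumford stack $X$ of finite type. After passing to a finite cover of $\C^*$, the fixed locus represents equivariant maps to $X$ from schemes with trivial action. The fixed part of the obstruction theory is a perfect obstruction theory on it. If $X$ is proper and $\alpha\in H^*_{\C^*}(X,\mathbb Q)$, then $\int_{[X^{\C^*}]^{\vir}}\alpha/e(N^{\vir})=\int_{[X]^{\vir}}\alpha$, which is a polynomial in the equivariant parameter.

\smallskip\noindent\textbf{(S) Siebert's formula} \cite[Theorem 4.6]{S04}.
Let $X$ be a closed subscheme of a nonsingular projective variety $Y$, with a perfect obstruction theory whose virtual tangent bundle is $T^{\vir}$. Then
$$[X]^{\vir}=\big\{c(T_Y-T^{\vir})\cap s(X,Y)\big\}_{\rk T^{\vir}}.$$
In particular $[X]^{\vir}$ depends only on $X$ and the K-theory class of $T^{\vir}$.

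\smallskip
By an affine bundle we mean a torsor under a vector bundle. Pullback to it is an isomorphism on Chow groups.

\begin{lem}\label{euler}
In {\rm (S)}, suppose that $T^{\vir}=(T_Y-\ob-F)|_X$ for a vector bundle $\ob$ on $Y$ and a class $F\in K(Y)$. Suppose that on some affine bundle $\rho:\widetilde Y\to Y$ the class $\rho^*F$ is represented by a vector bundle $\widetilde F$ with a section $\sigma$ whose zero scheme is $\rho^{-1}X$. Then $[X]^{\vir}$ pushes forward to $e(\ob)\,c_{\rk F}(F)\cap[Y]$.
\end{lem}
\begin{proof}
Segre classes commute with flat pullback. So by (S) and \cite[Propositions 6.1 and 14.1]{F98}, $\rho^*[X]^{\vir}$ is the localized top Chern class of the section $(0,\sigma)$ of $\rho^*\ob\oplus\widetilde F$, and it pushes forward to the top Chern class. Now use that $\rho^*$ is injective.
\end{proof}

Both of the obstruction theories that we need come from one construction. An \emph{oriented sheaf} is a torsion free sheaf $E$ of class $v$ with an isomorphism $\epsilon:\det E\to L_\gamma$. By (D), oriented sheaves form a derived stack $\fM$, open in a fiber of the determinant, with tangent complex $\RH(E,E)_0[1]$. Let $V$ be one of the perfect complexes
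$$
V_{\rm Higgs}=\RH(E,E\otimes\cL)_0\oplus\big(\tau^{\le1}\mathbf R\Gamma(\cL)\otimes\cO\big),\qquad V_{\rm sec}=\Rpi E
$$
on $\fM$, and let $\C^*$ scale the fibers of $\Tot(V)=\operatorname{Spec}\operatorname{Sym}V^\vee$. Note that $V_{\rm Higgs}$ is $\RH(E,E\otimes\cL)$ without its summand $\cO^{\kappa}[-2]$. So over a classical base, a point of $\Tot(V)$ is a family of oriented sheaves together with a Higgs field $\phi:E\to E\otimes\cL$, respectively a section $x$ of $E$.

The relative tangent complex of $\Tot(V)\to\fM$ is $V\bt$. The tangent complex $T$ of $\Tot(V)$ therefore lies in an equivariant exact triangle
\begin{equation}\label{triangle}
\RH(E,E)_0\longrightarrow V\bt\longrightarrow T .
\end{equation}
The first arrow is the infinitesimal action on the tautological section, so up to sign it is $a\mapsto[a,\phi]$, respectively $a\mapsto a(x)$. The first two terms have amplitude $[0,2]$. Hence an open substack of $\Tot(V)$ is Deligne-Mumford and quasi-smooth provided that, at each of its points,
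\begin{equation}\label{test}
\Hom(E,E)_0\to H^0(V)\ \text{is injective and}\ \Ext^2(E,E)_0\to H^2(V)\ \text{is surjective}.
\end{equation}

Since $q$ is affine, a compactly supported sheaf $\cE$ on $\cL$ is the same as a Higgs pair $(E,\phi)$ with $E=q_*\cE$. It is stable when $E$ is torsion free and every $\phi$-invariant subsheaf of rank $0<k<r$ has slope less than $\mu(E)$. A stable pair has only scalar endomorphisms.

\begin{prop}\label{reduced}
The scheme $\ML$ has an equivariant perfect obstruction theory with
\begin{equation}\label{Tred}
T^{\vir}=\big(\RH(E,E\otimes\cL)-\kappa\big)\bt-\RH(E,E)+\chi(\cO_S)
\end{equation}
in K-theory.
\end{prop}
\begin{proof}
We check \eqref{test} on the stable locus of $\Tot(V_{\rm Higgs})$. A trace free endomorphism commuting with $\phi$ is zero, which gives injectivity. The cokernel of the second map is Serre dual to the space of trace free maps $\psi:E\to E\otimes\omega_S\otimes\cL^{-1}$ commuting with $\phi$. The product of such a $\psi$ with a nonzero section of $\cL\otimes\omega_S^{-1}$ is a trace free endomorphism commuting with $\phi$. It vanishes, and so does $\psi$, as $E$ is torsion free.

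Because $H^1(\cO_S)=0$, every family of class $v$ can be oriented locally on its base. The classical stable locus is thus a $\boldsymbol\mu_r$-gerbe over $\ML$. The gerbe is \'etale and $\boldsymbol\mu_r$ acts trivially on the terms of \eqref{triangle}. So these terms and the obstruction theory descend, whether or not $E$ does, and \eqref{triangle} gives \eqref{Tred}.
\end{proof}

\begin{rmk}
The reduced theory of \cite{GSY17b} has the same K-theory class. It is obtained from $\mathbf R\mathrm{Hom}(\cE,\cE)[1]$ by discarding $\Hom=\cO$, $\Ext^3=\kappa\bt$ and a summand $\cO^{p_g}$ of $\Ext^2$. The resolution $0\to q^*(E\otimes\cL^{-1})\bt^{-1}\to q^*E\to\cE\to0$ shows that, in families, $\mathbf R\mathrm{Hom}(\cE,\cE)=\RH(E,E)-\RH(E,E\otimes\cL)\bt$. What remains is therefore \eqref{Tred}. By (S), the two theories give the same virtual class on the fixed locus and the same invariants.
\end{rmk}

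\section{The fixed locus of the moduli space}\label{sec:fixed}
Let $(E,\phi)$ be a family in $\ML^{\C^*}$ over a base $B$. The pairs consisting of $\lambda\in\mathbb G_m$ and an isomorphism $(E,\phi)\cong(E,\lambda\phi)$ form an extension of $\mathbb G_m$ by the scalars $\mathbb G_m$. Such an extension is a torus, so it splits \'etale locally on $B$, uniquely up to a character. A splitting is a grading of $E$ for which $\phi:E\to E\otimes\cL\,\bt$ is invariant. Stable pairs are indecomposable, so after a unique shift of the grading we have
\begin{equation}\label{graded}
E=\bigoplus_{i=1}^{\ell}E_i\,\bt^{-i},\qquad \phi=\big(\phi_i:E_i\to E_{i+1}\otimes\cL\big)_{i<\ell},
\end{equation}
with all $E_i$ and $\phi_i$ nonzero on every fiber. Conversely, a stable family of this form is fixed. The $E_i$ are flat over $B$, so their Chern characters are locally constant. The loci $\ell=1$ (\emph{type I}) and $\ell=r\geq2$ (\emph{type II}) are therefore open and closed. For $r=2$ they exhaust the fixed locus.

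\subsection{Stable sheaves on $S$}
\begin{proof}[Proof of Theorem \ref{thm1}]
If $\ell=1$ then $\phi=0$, and the families \eqref{graded} are exactly the families of stable sheaves on $S$. By \eqref{Tred},
$$T^{\fix}=-\RH(E,E)_0,\qquad N^{\vir}=\big(\RH(E,E\otimes\cL)-\kappa\big)\bt .$$
Now apply (S).
\end{proof}

Let $d$ be the virtual dimension of $\MS$. Keeping the terms of degree $d$, we see that the type I contributions to $\DT^{\cL}_h(v;1)$ and $\DT^{\cL}_h(v)$ are the integrals over $[\MS]^{\vir}_0$ of
\begin{equation}\label{PI}
\sP_1(E)=\bs^{\kappa-\chi(E,E\otimes\cL)-d}\,c_d\big(-\RH(E,E\otimes\cL)\big),\qquad
\sP_2(E)=c_d\big(-\RH(E,E)_0\big).
\end{equation}
By the Grothendieck-Riemann-Roch and K\"unneth formulas, these are polynomials over $\mathbb Q[\bs^{\pm1}]$ in the slant products $\ch_j(E)/b$, $b\in H_*(S,\mathbb Q)$.

\subsection{Nested Hilbert schemes}
We use two standard facts over a connected base $B$. First, a flat family of rank 1 torsion free sheaves is canonically $I\otimes M$, where $I$ is the ideal of a subscheme $Z$ finite and flat over $B$, and $M$ is the determinant \cite[Lemma 6.13]{K90}. As $H^1(\cO_S)=0$, the line bundle $M$ is a tensor product of line bundles from $S$ and from $B$. Second, $\ext^j(\cO_Z,\cO)=0$ for $j<2$, because $Z$ has codimension 2 in every fiber. So a map from $I$ to a line bundle is multiplication by a unique section.

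\begin{defi}\label{compatible}
Line bundles $L_1,\dots,L_r$ on $S$ and integers $n_1,\dots,n_r\ge0$ are \emph{compatible with $v$} if
$$\sum_ic_1(L_i)=\gamma,\qquad \sum_i\big(\tfrac12c_1(L_i)^2-n_i\big)=m,\qquad
\frac1{r-k}\sum_{i>k}\mu(L_i)<\frac{\gamma\cdot h}{r}\quad(0<k<r),$$
and each $\beta_i:=c_1(L_i^{-1}\otimes L_{i+1}\otimes\cL)$ is effective or zero. The corresponding \emph{type II component} is the open and closed locus, possibly empty, on which $E_i\cong I_i\otimes L_i$ with $I_i$ of colength $n_i$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\ell=r$. At the generic point of $S$ the field $\phi$ is a single nilpotent Jordan block. The saturated invariant subsheaves are therefore the sums $\bigoplus_{i>k}E_i$, and stability is equivalent to the inequalities of Definition \ref{compatible}.

In a family, write $E_i=I_i\otimes M_i$. Then $\phi_i$ is a section of $M_i^{-1}\otimes M_{i+1}\otimes\cL$ which is nonzero on every fiber. It cuts out a relative effective divisor $C_i$ of class $\beta_i$ with $I_i(-C_i)\subset I_{i+1}$. This shows that the components of Definition \ref{compatible} cover the type II locus, and it maps each of them to $\Snb$. In the other direction, a family in $\Snb$ gives the stable chain
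\begin{equation}\label{chain}
E_i=I_i(C_1+\dots+C_{i-1})\otimes L_1\otimes\cL^{1-i},
\end{equation}
with the inclusions as the maps $\phi_i$. The two constructions are mutually inverse, up to tensoring $E$ with the line bundle $M_1\otimes L_1^{-1}$, which comes from $B$. So the component is isomorphic to $\Snb$.

Substituting \eqref{graded} in \eqref{Tred} gives
\begin{equation}\label{weights}
T^{\vir}=\sum_{i,j}\RH(E_i,E_j\otimes\cL)\,\bt^{i-j+1}-\sum_{i,j}\RH(E_i,E_j)\,\bt^{i-j}-\kappa\bt+\chi(\cO_S).
\end{equation}
By \eqref{chain}, the part of weight zero is \eqref{Tnested}. Now apply (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Only types I and II occur, and on each we have identified the virtual class and $T^{\fix}$.
\end{proof}

From now on $r=2$. For a nonempty linear system $|\beta|$ with universal divisor $C$, put $Y_\beta=\SxS\times|\beta|$. For $M\in\Pic(S)$ define, in $K(Y_\beta)$,
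\begin{gather*}
\sK_M=\Rpi M(C)-\RH\big(I_1,I_2(C)\otimes M\big),\qquad \sG_M=\Rpi M(C)-\chi(M),\\
\sT_i^M=\chi(M)-\RH(I_i,I_i\otimes M),\qquad \sD_M=\sG_M-\sK_M .
\end{gather*}
Then $\sT_i^{\cO}=T_{S^{[n_i]}}$. By definition and by Serre duality,
$$\RH\big(I_1,I_2(C)\otimes M\big)=\chi(M)+\sD_M,\qquad \RH\big(I_2(C),I_1\otimes M\big)=\chi(M)+\sD^\vee_{\omega_S\otimes M^{-1}}.$$
So on $\Stwo\subset Y_\beta$, formula \eqref{weights} reads
\begin{align*}
T^{\fix}&=T_{S^{[n_1]}}+T_{S^{[n_2]}}+\sG_{\cO}-\sK_{\cO},\\
N^{\vir}&=\big(\chi(\cL)-\kappa-\sT_1^{\cL}-\sT_2^{\cL}-\sD^\vee_{\omega_S\otimes\cL^{-1}}\big)\bt\\
&\qquad+\big(\chi(\cL^2)+\sD^\vee_{\omega_S\otimes\cL^{-2}}\big)\bt^2-\big(\chi(\cL^{-1})+\sD_{\cL^{-1}}\big)\bt^{-1}.
\end{align*}
The type II integrands are $\cP_1=1/e(N^{\vir})$ and $\cP_2=c(T^{\fix})$. Using $e(A^\vee\bt^a)=(-1)^{\rk A}e(A\,\bt^{-a})$ and $\rk\sD_{M\otimes\cL}-\rk\sD_M=c_1(\cL)\cdot\beta$, we can write them as in \cite{GSY17b}:
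\begin{equation}\label{PII}
\begin{aligned}
\cP_1&=\frac{(-1)^{c_1(\cL)\cdot\beta+\chi(\cL^{-1})}\;e(\sT_1^{\cL}\bt)\,e(\sT_2^{\cL}\bt)\,e(\sD_{\omega_S\otimes\cL^{-1}}\bt^{-1})\,e(\sD_{\cL^{-1}}\bt^{-1})}
{2^{\chi(\cL^2)}\;\bs^{\chi(\cL^2)+\chi(\cL)-\chi(\cL^{-1})-\kappa}\;e(\sD_{\omega_S\otimes\cL^{-2}}\bt^{-2})},\\
\cP_2&=c(T_{S^{[n_1]}})\,c(T_{S^{[n_2]}})\,c(\sD_{\cO}).
\end{aligned}
\end{equation}

On $|\beta|$, the equation of $C$ gives a map $H^2(\cO_S)\otimes\cO\to H^2(L_\beta)\otimes\cO(1)$. It is onto, because $H^2$ vanishes on a curve. Let $\ob_\beta$ be the direct sum of its kernel and $H^1(L_\beta)\otimes\cO(1)$. The Euler sequence gives $\sG_{\cO}=T_{|\beta|}-\ob_\beta$. The Seiberg-Witten invariant is
\begin{equation}\label{SW}
\SW(\beta):=\int_{|\beta|}e(\ob_\beta),
\end{equation}
and it is $0$ if $|\beta|$ is empty. Note that $\SW(0)=1$. The following argument is from \cite[Proposition 6.3.1]{M09}.

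\begin{lem}\label{simple}
If $p_g>0$, then $e(\ob_\beta)=\SW(\beta)[\mathrm{pt}]$, and $\SW(\beta)=0$ unless $\chi(L_\beta)=\chi(\cO_S)$.
\end{lem}
\begin{proof}
Put $a=h^1(L_\beta)-h^2(L_\beta)$. The bundle $\ob_\beta$ has rank $a+p_g$ and total Chern class $(1+H)^a$, where $H$ is the hyperplane class. If $a\ge0$, its Euler class vanishes. If $a<0$, its Chern class of degree $\dim|\beta|$ is nonzero, so its rank is at least $\dim|\beta|$. Thus $e(\ob_\beta)\neq0$ forces $\rk\ob_\beta=\dim|\beta|$, that is, $\rk\sG_{\cO}=0$.
\end{proof}

\begin{prop}\label{bundle}
The class $[\Stwo]^{\vir}$ pushes forward to $e(\ob_\beta)\,c_{n_1+n_2}(\sK_{\cO})\cap[Y_\beta]$. Consequently \eqref{product} holds when $p_g>0$.
\end{prop}
\begin{proof}
We have $T^{\fix}=T_{Y_\beta}-\ob_\beta-\sK_{\cO}$, so we look for the bundle and the section required by Lemma \ref{euler}. By \cite[Lemme 1.5]{J73} there is an affine bundle $\widetilde Y\to Y_\beta$ whose total space is an affine variety. We work over $\widetilde Y$.

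The ideal $I_1$ is flat with torsion free fibers, so it has a locally free resolution $0\to A_1\to A_0\to I_1\to0$ on $S\times\widetilde Y$. Put
$$Q=\coker\big(A_0^\vee(C)\to A_1^\vee(C)\big)=\ext^2\big(\cO_{Z_1},\cO(C)\big),\qquad U=\pi_*Q,\qquad V_j=\pi_*\big(A_j^\vee(C)|_{Z_2}\big).$$
The $V_j$ are vector bundles, and the complex $\delta:V_0\to V_1$ represents $\RH(I_1,\cO_{Z_2}(C))$, of rank $n_2$. Also $U[-2]=\RH(\cO_{Z_1},\cO(C))$, so by Serre duality $U$ is a vector bundle of rank $n_1$.

The functor $\pi_*$ is exact on sheaves whose support is finite over $\widetilde Y$. Hence $\coker\delta=\pi_*(Q|_{Z_2})$, and this is a quotient of $U$. Since $\widetilde Y$ is affine, the quotient map lifts to a map $u:U\to V_1$. Then $(\delta,u)$ is onto, and
$$\widetilde F:=\ker\big((\delta,u):V_0\oplus U\to V_1\big)$$
is a vector bundle of rank $n_1+n_2$. Its class is
$$\RH\big(I_1,\cO_{Z_2}(C)\big)+\RH\big(\cO_{Z_1},\cO(C)\big)=\Rpi\cO(C)-\RH\big(I_1,I_2(C)\big)=\sK_{\cO}.$$
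The composition $A_0\to I_1\subset\cO\to\cO(C)\to\cO_{Z_2}(C)$ is a section $\sigma$ of $V_0$ with $\delta\sigma=0$. So $(\sigma,0)$ is a section of $\widetilde F$. After any base change, it vanishes if and only if $I_1\subset I_2(C)$. Its zero scheme is therefore the preimage of $\Stwo$, and Lemma \ref{euler} applies.

The classes $\cP_i$ are defined on $Y_\beta$, so \eqref{product} follows by Lemma \ref{simple} and the projection formula.
\end{proof}

\subsection{K3 surfaces and complete intersections}
\begin{cor}\label{CI}
Let $\cL=\omega_S$. A K3 surface has no type II components. On the five kinds of complete intersections in Theorem \ref{thm4}, every type II component has $\beta=0$.
\end{cor}
\begin{proof}
Definition \ref{compatible} gives $0\le\beta\cdot h<K_S\cdot h$. This is impossible on a K3 surface. On the complete intersections, $\omega_S=\cO_S(1)$ by adjunction, and this bundle generates $\Pic(S)$ by the Noether-Lefschetz theorem. Hence $\beta=0$.
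\end{proof}

\section{Mochizuki's formula and proof of Theorem \ref{thm4}}\label{sec:moch}
Assume the hypotheses of Theorem \ref{thm4}, and put $\mu_v=\gamma\cdot h/2$. By \eqref{nowall}, no rank 1 sheaf has slope $\mu_v$. The torus in this section scales $V_{\rm sec}$, and we call its character and parameter $\bt'$ and $\bs'$.

\begin{defi}[{cf.\ \cite{OT96}}]
A torsion free sheaf $E$ of class $v$ with a section $x$ is a \emph{stable pair} if every rank 1 subsheaf containing $x$ has slope less than $\mu_v$. Let $\cW\subset\Tot(V_{\rm sec})$ be the locus of triples $(E,\epsilon,x)$ with $(E,x)$ stable.
\end{defi}

For $x=0$ this says that $E$ is stable. For $x\ne0$ it says that the saturation of $\cO_S\cdot x$ has slope less than $\mu_v$.

\begin{lem}\label{qsmooth}
The locus $\cW$ is open, and it is a quasi-smooth Deligne-Mumford stack of finite type.
\end{lem}
\begin{proof}
A pair is unstable exactly when $x$ maps to zero in some rank 1 quotient of slope less than $\mu_v$, which we may take to be torsion free. In a bounded family such torsion free quotients have finitely many Hilbert polynomials \cite[Lemma 1.7.9]{HL10}. The unstable locus is thus the image of a closed subscheme of a projective relative Quot scheme, and $\cW$ is open. If $(E,x)$ is stable and $F\subset E$ is saturated of rank 1 with $\mu(F)>\mu_v$, then $x$ gives a nonzero section of $E/F$, so $\mu(F)\le2\mu_v$. Hence $\cW$ is of finite type \cite[Theorem 3.3.7]{HL10}.

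It remains to check \eqref{test}. The Serre dual of its second map sends $\psi\in\Hom(E,\omega_S)$ to the trace free part of $x\otimes\psi:E\to E\otimes\omega_S$. If $x=0$, then $E$ is stable of slope $\mu_v>K_S\cdot h$, so $\Hom(E,E)_0$ and $\Hom(E,\omega_S)$ both vanish. Let $x\neq0$, with saturation $F$. A trace free endomorphism killing $x$ factors through a map $E/F\to F$, which is zero since $\mu(E/F)>\mu(F)$. If $\psi\neq0$, then $x\otimes\psi$ has rank 1, so it is not scalar and its trace free part is nonzero.
\end{proof}

\begin{prop}\label{proper}
The stack $\cW$ is proper.
\end{prop}
\begin{proof}
We use the valuative criteria. Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $K$. A bar denotes restriction to the closed fiber.

\textbf{Step 1:} \emph{(separatedness)} Let $(E,\epsilon,x)$ and $(E',\epsilon',x')$ be $R$-points of $\cW$, and let $f$ be an isomorphism between them over $K$. Choose integers $a,b$ such that $g=\varpi^af$ and $g'=\varpi^bf^{-1}$ are defined over $R$, with $\bar g\ne0$ and $\bar g'\ne0$. Their determinants are $\varpi^{2a}$ and $\varpi^{2b}$, so $a,b\ge0$. If $a=0$, then $\bar g$ is injective, and hence bijective by comparison of Hilbert polynomials. So $f$ extends to an isomorphism over $R$. The same holds if $b=0$.

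Otherwise $\bar g$ and $\bar g'$ have rank 1, they kill $\bar x$ and $\bar x'$ respectively, and $\bar g'\bar g=0$. By stability both kernels have slope less than $\mu_v$. This gives the contradiction
$$\mu_v<\mu(\im\bar g)\le\mu(\ker\bar g')<\mu_v.$$

\textbf{Step 2:} \emph{(a first model)} Let $(E_K,\epsilon,x)$ be a $K$-point. The locus $x=0$ is a $\boldsymbol\mu_2$-gerbe over $\MS$ and so is proper. We may therefore assume $x\ne0$. Call an $R$-flat coherent extension $E$ of $E_K$ a \emph{model} if $x\in H^0(E)$, $\bar x\ne0$, and $(\bar E,\bar x)$ is a stable pair. For a model, $\epsilon$ is $\varpi^{\nu}$ times an orientation of $E$, for a unique integer $\nu=\nu(E)$. We claim that there is a model with $\nu\ge0$.

Let $F_K\subset E_K$ be the saturation of $x$, and let $G_K$ be the quotient. By properness of the Hilbert schemes of points, they extend to flat families $F\subset F_K$ and $G\subset G_K$ of rank 1 torsion free sheaves. Multiply $F$ by a power of $\varpi$ so that $x\in H^0(F)$ and $\bar x\neq0$. The class of $E_K$ lies in $\Ext^1(G,F)\otimes K$, and replacing $G$ by $\varpi G$ multiplies it by $\varpi$. So we may assume that it comes from an extension $0\to F\to E\to G\to0$. This $E$ is a model, because the saturation of $\bar x$ is $\bar F$ and $\mu(\bar F)=\mu(F_K)<\mu_v$. For the same reason the preimage of $\varpi^jG$ in $E$ is a model for every $j\geq0$. Its invariant is $\nu(E)+j$, which proves the claim.

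\textbf{Step 3:} \emph{(the limit)} Choose a model $E$ with $\nu\ge0$ as small as possible. If $\nu=0$, it is the required $R$-point. Let $\nu>0$, and suppose that $\bar E$ has a saturated rank 1 subsheaf $D$ with $\mu(D)>\mu_v$. By stability of the pair, $\bar x$ has nonzero image in $\bar E/D$. The sheaf
$$E'=\varpi^{-1}\ker\big(E\to\bar E/D\big)\supset E$$
satisfies $E/\varpi E'=\bar E/D$ and $E'/E\cong D$. So its closed fiber is an extension
$$0\to\bar E/D\to\bar E'\to D\to0,$$
in which $x$ reduces to a nonzero section of $\bar E/D$. As $\mu(\bar E/D)<\mu_v$, the sheaf $E'$ is a model. But $\nu(E')=\nu-1$, contrary to the choice of $E$.

Hence $\bar E$ is a stable sheaf, and $(E,\varpi^{-\nu}\epsilon,\varpi^{\nu/2}x)$ is a point of $\cW$ over $R[\sqrt\varpi]$. Multiplication by $\varpi^{\nu/2}$ identifies $(E_K,\epsilon,x)$ with its generic fiber.
\end{proof}

Let $\sP$ be a polynomial in slant products, and let $\gamma_1+\gamma_2=\gamma$ in $\Pic(S)$. Over $\SxS$ put $J_i=I_i\otimes L_{\gamma_i}$, $L_{\gamma_i}^{[n_i]}=\pi_*(\cO_{Z_i}\otimes L_{\gamma_i})$ and
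$$\sQ=e\big(-\RH(J_1,J_2)\,\bt'^{\,2}-\RH(J_2,J_1)\,\bt'^{-2}\big).$$
Mochizuki's integral is
\begin{equation}\label{A}
\sA(\gamma_1,\gamma_2,v;\sP)=\sum_{n_1,n_2}\int_{\SxS}\Res_{\bs'=0}
\frac{e(L_{\gamma_1}^{[n_1]})\;\sP(J_1\bt'^{-1}\oplus J_2\bt')\;e(L_{\gamma_2}^{[n_2]}\bt'^{\,2})}{(2\bs')^{n_1+n_2-p_g}\;\sQ},
\end{equation}
where the sum is over $n_1+n_2=\gamma^2/2-m-\gamma_1\cdot\gamma_2$. In the next statement $E$ is the universal oriented sheaf. It lives over a $\boldsymbol\mu_2$-gerbe over $\MS$, and this gerbe has the same rational cohomology as $\MS$.

\begin{prop}[{Mochizuki's formula \cite[Theorem 1.4.6]{M09}}]\label{moch}
$$\int_{[\MS]^{\vir}_0}\sP(E)=-\sum_{\substack{\gamma_1+\gamma_2=\gamma\\ \gamma_1\cdot h<\gamma_2\cdot h}}\SW(\gamma_1)\,2^{2-\chi(v)}\,\sA(\gamma_1,\gamma_2,v;\sP).$$
\end{prop}
\begin{proof}
Since $\chi(v)\ge1$, the class $\bs'^{\,\chi(v)-1}\sP(E)$ lies in the equivariant cohomology of $\cW$. By Lemma \ref{qsmooth}, Proposition \ref{proper} and (L), the contributions of the fixed loci to its integral add up to a polynomial in $\bs'$. So their residues at $\bs'=0$ add up to zero. We compute them from $T^{\vir}=\Rpi E\,\bt'-\RH(E,E)_0$, which is \eqref{triangle}.

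A fixed family carries a grading of $E$ for which $\epsilon$ and $x:\cO\to E\,\bt'$ are invariant. By invariance of $\epsilon$, the two weights of $E$ add up to zero.

\textbf{Step 1:} \emph{(both weights are zero)} Then $x=0$, and we obtain the $\boldsymbol\mu_2$-gerbe over $\MS$. The fixed obstruction theory has virtual tangent bundle $\RH(E,E)_0[1]$. It descends to $\MS$, so the virtual class of the gerbe pushes forward to $\frac12[\MS]^{\vir}_0$. The moving part is $\Rpi E\,\bt'$, whose inverse Euler class is $\bs'^{-\chi(v)}(1+O(1/\bs'))$. Here $\sP(E)$ does not involve $\bs'$, so the residue is
$$\frac12\int_{[\MS]^{\vir}_0}\sP(E).$$

\textbf{Step 2:} \emph{(the weights are nonzero)} Then $E$ splits, so its fibers are unstable sheaves and $x$ is nonzero on each of them. Hence $E=E_1\bt'^{-1}\oplus E_2\bt'$ with $x\in H^0(E_1)$. Stability means that $\gamma_1\cdot h<\gamma_2\cdot h$, where $\gamma_i=c_1(E_i)$. The image of $x$ in $\det E_1$ cuts out a relative divisor $C$ of class $\gamma_1$. So $x$ and $\epsilon$ give canonical identifications
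$$E_1=I_1(C),\qquad E_2=I_2\otimes L_\gamma(-C),\qquad\text{with } Z_1\subset C .$$
Conversely, these formulas define a fixed family. Thus this part of the fixed locus is the disjoint union of the zero schemes $X\subset Y_{\gamma_1}$ of the tautological sections of the bundles $\pi_*\cO_{Z_1}(C)$, with $n_1,n_2$ as in \eqref{A}. On $X$ we have
\begin{align*}
T^{\fix}&=\Rpi I_1(C)+T_{S^{[n_1]}}+T_{S^{[n_2]}}-\chi(\cO_S)=T_{Y_{\gamma_1}}-\ob_{\gamma_1}-\pi_*\cO_{Z_1}(C),\\
N^{\vir}&=\Rpi E_2\,\bt'^{\,2}-\RH(E_1,E_2)\,\bt'^{\,2}-\RH(E_2,E_1)\,\bt'^{-2}.
\end{align*}
By Lemma \ref{euler} with $\rho=\mathrm{id}$, and by Lemma \ref{simple}, the class $[X]^{\vir}$ pushes forward to
$$\SW(\gamma_1)\,e(L_{\gamma_1}^{[n_1]})\cap\big[\SxS\times\{\mathrm{pt}\}\big].$$
The sheaves $E_i$ are defined over all of $Y_{\gamma_1}$. Over $\SxS\times\{\mathrm{pt}\}$ we have $E_i=J_i$ and $\Rpi E_2=\chi(L_{\gamma_2})-L_{\gamma_2}^{[n_2]}$, so
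$$\frac{\bs'^{\,\chi(v)-1}}{e(N^{\vir})}=2^{1-\chi(v)}\,(2\bs')^{\chi(v)-1-\chi(L_{\gamma_2})}\;\frac{e(L_{\gamma_2}^{[n_2]}\bt'^{\,2})}{\sQ}.$$
The exponent of $2\bs'$ equals $\chi(L_{\gamma_1})-1-n_1-n_2$. When $\SW(\gamma_1)\ne0$, this is $p_g-n_1-n_2$ by Lemma \ref{simple}. The residues for a given $\gamma_1$ therefore add up to
$$\SW(\gamma_1)\,2^{1-\chi(v)}\,\sA(\gamma_1,\gamma_2,v;\sP).$$
Summing over $\gamma_1$ and adding the residue of Step 1 gives zero, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Theorem \ref{thm3}, \eqref{PI} and \eqref{PII},
$$\DT_i=\int_{[\MS]^{\vir}_0}\sP_i(E)+\sum_{\rm II}\sN_S(n_1,n_2,\beta;\cP_i).$$
Proposition \ref{moch}, extended linearly over $\mathbb Q[\bs^{\pm1}]$, turns this into \eqref{main}. Formula \eqref{product} was proved in Proposition \ref{bundle}, and the last assertions are Corollary \ref{CI}.
\end{proof}

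\begin{rmk}
In \cite{GSY17b}, $\sP_1$ is the whole expansion of $\bs^\kappa e(-\RH(E,E\otimes\cL)\bt)$. This gives the same first sum in \eqref{main}: the terms of degree other than $d$ integrate to zero over $[\MS]^{\vir}_0$, so by Proposition \ref{moch} they contribute nothing.
\end{rmk}

\begin{thebibliography}{AKLPR}
\bibitem[AKLPR]{AKLPR} D. Aranha, A. A. Khan, A. Latyntsev, H. Park and C. Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.
\bibitem[DG26]{DG26} E. Dominguez and A. Gholampour, \emph{Virtual cycles of 3-term complexes and the Hilbert schemes of surfaces}, arXiv:2606.29542.
\bibitem[F98]{F98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[GP99]{GP99} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.
\bibitem[GSY17a]{GSY17a} A. Gholampour, A. Sheshmani and S.-T. Yau, \emph{Nested Hilbert schemes on surfaces: virtual fundamental class}, arXiv:1701.08899.
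\bibitem[GSY17b]{GSY17b} A. Gholampour, A. Sheshmani and S.-T. Yau, \emph{Localized Donaldson-Thomas theory of surfaces}, arXiv:1701.08902.
\bibitem[GT17]{GT17} A. Gholampour and R. P. Thomas, \emph{Degeneracy loci, virtual cycles and nested Hilbert schemes I}, arXiv:1709.06105.
\bibitem[GT19]{GT19} A. Gholampour and R. P. Thomas, \emph{Degeneracy loci, virtual cycles and nested Hilbert schemes II}, arXiv:1902.04128.
\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[J73]{J73} J.-P. Jouanolou, \emph{Une suite exacte de Mayer-Vietoris en K-th\'eorie alg\'ebrique}, in Algebraic K-theory I, Lecture Notes in Math. 341, Springer, 1973.
\bibitem[K90]{K90} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990), 235--268.
\bibitem[KMT26]{KMT26} M. Kool, J. Manschot and R. P. Thomas, \emph{A $(-2)$-shifted symplectic structure for the $PU(r)$ monopole equations}, arXiv:2612.15810.
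\bibitem[KT14]{KT14} M. Kool and R. P. Thomas, \emph{Reduced classes and curve counting on surfaces II: calculations}, arXiv:1112.3070.
\bibitem[L75]{L75} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.
\bibitem[M09]{M09} T. Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.
\bibitem[OST99]{OST99} Ch. Okonek, A. Schmitt and A. Teleman, \emph{Master spaces for stable pairs}, arXiv:alg-geom/9607015.
\bibitem[OT96]{OT96} Ch. Okonek and A. Teleman, \emph{Quaternionic monopoles}, arXiv:alg-geom/9505029.
\bibitem[S04]{S04} B. Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.
\bibitem[STV15]{STV15} T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015), 1--40.
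\bibitem[TT17]{TT17} Y. Tanaka and R. P. Thomas, \emph{Vafa-Witten invariants for projective surfaces I: stable case}, arXiv:1702.08487.
\bibitem[TV07]{TV07} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 387--444.
\end{thebibliography}

\end{document}
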